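\documentclass[prx,twocolumn,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pc}{p_{\rm th}^{\rm coh}}
\newcommand{\pr}{p_{\rm th}^{\rm rel}}
\newcommand{\pt}{p_{\rm th}^{\rm tot}}

\begin{document}

\title{Relative entropy and the decoding threshold of stabilizer codes under decoherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decoding transition of a stabilizer code is commonly located with one of two quantities. The first is the coherent information. The second is the relative entropy between decohered logical states, which equals the disorder-averaged free energy of a domain wall on the Nishimori line. The second threshold is known to bound the first from above, and their equality has remained open. Here we prove that they are equal for every family of stabilizer codes with a bounded number of logical qubits, under bit-flip, depolarizing, and other independent Pauli noise. The proof gives an upper bound on the loss of coherent information in terms of domain-wall free energies at a slightly larger error rate, valid for every finite code. For an arbitrary number of logical qubits, the threshold is exactly where the free energy summed over all domain walls stops diverging. Individual domain walls then no longer suffice: almost all of them stay costly beyond the threshold for every CSS family of positive rate, and we construct hyperbolic surface codes for which all of them do.
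\end{abstract}

\maketitle

\section{Introduction}

A quantum memory is useful only if the noise acting on it is weak enough to be undone. For stabilizer codes~\cite{Gottesman} under Pauli noise, the probability of each class of errors is the partition function of a random classical statistical mechanical (SM) model on its Nishimori line~\cite{Nishimori,Dennis}. A logical operator inserts a domain wall into this model. The optimal threshold is therefore often identified with the point where the disorder-averaged free energy of a domain wall stops diverging~\cite{Dennis,Wang,English}.

One half of this identification is established. Successful decoding forces the free energy to diverge, as shown by Kovalev and Pryadko~\cite{KP}, Kubica \emph{et al.}~\cite{Kubica}, and Chubb and Flammia~\cite{CF}. Reference~\cite{Kubica} points out that this yields only an inequality between the two critical points, and expects equality. Reference~\cite{CF} also treats the regime in which decoding is no better than guessing, but does not control the averaged free energy there.

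The same question appears in the study of decohered mixed states, where the coherent information and the relative entropy both serve as diagnostics~\cite{Fan}. Lee~\cite{Lee} identified the obstacle to a converse. The averaged free energy could diverge even if a constant fraction of the disorder configurations were paramagnetic, and decoding would then fail. Niwa and Lee~\cite{NL} computed both diagnostics for general Calderbank-Shor-Steane (CSS) codes and proved $\pc\le\pr$ for the associated thresholds. They left open whether the inequality can be strict, and asked this in particular for hyperbolic codes and quantum low-density parity-check (qLDPC) codes.

Here we show that the obstacle can occur at no more than one error rate when the number $k$ of logical qubits is bounded, so that $\pc=\pr$. No locality, symmetry, CSS structure, or uniqueness of the transition is assumed. For unbounded $k$ we identify the free energy that does give the threshold, and we show that $\pc<\pr$ occurs for hyperbolic surface codes. Our main tool is reverse hypercontractivity, due to Borell~\cite{Borell} and, for general product spaces, to Mossel, Oleszkiewicz and Sen~\cite{MOS}. Liu, van Handel and Verd\'u~\cite{LHV} used it to prove converse bounds in hypothesis testing. We apply it to ratios of partition functions to prove that decoding succeeds.

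Section~\ref{sec:background} recalls the SM description of a stabilizer code, and Sec.~\ref{sec:setup} defines the noise and the thresholds. Section~\ref{sec:results} derives the bounds and their consequences. Section~\ref{sec:conclusion} lists what remains open. The appendices contain the longer proofs.

\section{Background}
\label{sec:background}

Consider a code on $n$ qubits with stabilizer group $\cal S$ and logical operators $\bar X_i,\bar Z_i$, $i=1,\dots,k$. We ignore phases and write Pauli operators additively. Noise consists of independent \emph{faults} $e_j$. Each takes values in a nontrivial group $G_j$ of Pauli operators, with a probability law $\mu_j$ that is positive on all of $G_j$. For instance, $G_j=\{I,X_j\}$ for bit flips and $G_j=\{I,X_j,Y_j,Z_j\}$ for depolarization. A fault configuration is $e\in\Omega=\prod_jG_j$, with law $\mu=\prod_j\mu_j$.

Let $C\subset\Omega$ be the group of configurations with trivial syndrome. We call a subgroup $K\subset C$ a \emph{sector}. Three sectors will be important. The groups $K_0$, $K_z$ and $K_x$ consist of the configurations whose total error lies in $\cal S$, $\langle{\cal S},\bar Z_1,\dots,\bar Z_k\rangle$ and $\langle{\cal S},\bar X_1,\dots,\bar X_k\rangle$, respectively. Note that $K_0=K_x\cap K_z$.

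In a given sector, the class of the error is $u=e+K\in\Omega/K$, with probability
\begin{equation}
P(u)=\sum_{e\in u}\mu(e).
\end{equation}
The classes sharing the syndrome of $u$ are $u+\ell$, where $\ell$ runs over $\Lambda=C/K$. We refer to a nonzero $\ell$ as a \emph{domain wall}, with relative weight
\begin{equation}
w_\ell(u)=\frac{P(u+\ell)}{P(u)} .
\end{equation}
For a CSS code with parity check matrices $H_x,H_z$ under bit flips, $C=\ker H_z$ and $K_z={\rm Im}\,H_x^T$. Then $P(u)$ is proportional to the partition function of the random SM model on the Nishimori line, and $-\log w_\ell$ is the free energy cost of the wall~\cite{Dennis,NL}.

\section{Setup}
\label{sec:setup}

We use natural logarithms, and $\E$ denotes the average over the faults. The entropy of the class given the syndrome is
\begin{equation}
\delta_K=\E\log\sum_{\ell\in\Lambda}w_\ell .
\end{equation}
Suppose the code $Q$ is maximally entangled with a reference $R$. After the noise, $\rho_{QR}$ has the eigenvalues $P(u)$ of the sector $K_0$. The eigenvalues of $\rho_Q$ are the syndrome probabilities, each divided among $2^k$ states. The coherent information~\cite{SN} is therefore~\cite{NL}
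\begin{equation}
I_c=k\log2-\delta,\qquad \delta:=\delta_{K_0}.
\end{equation}
The class modulo $K_0$ is equivalent to the pair of classes modulo $K_x$ and $K_z$, so
\begin{equation}\label{eq:sectors}
\max(\delta_{K_x},\delta_{K_z})\le\delta\le\delta_{K_x}+\delta_{K_z}.
\end{equation}

For a probability law $P$ and a positive function $T$, we write
\begin{align}
D(P\Vert T)&=\sum P\log\frac PT,\nonumber\\
D_\alpha(P\Vert T)&=\frac1{\alpha-1}\log\sum P^\alpha T^{1-\alpha}.
\end{align}
With $P_\ell(u)=P(u+\ell)$, the averaged free energy of a domain wall is
\begin{equation}
\Delta_\ell=-\E\log w_\ell=D(P\Vert P_\ell).
\end{equation}
In the sector $K_z$, this is the quantum relative entropy between two decohered logical $Z$-basis states whose labels differ by $\ell$. Indeed, both states are diagonal in the joint eigenbasis of $\cal S$ and the $\bar Z_i$, with eigenvalues $P$ and $P_\ell$. Pairs of labels not related by an element of $\Lambda$ have infinite relative entropy and can be ignored. The sector $K_x$ describes the $X$ basis in the same way. We write $\Delta_{\min}$ for the smallest $\Delta_\ell$, $\ell\ne0$, in these two sectors. We also need the free energy of all walls together,
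\begin{equation}
\Delta_{\rm tot}=-\E\log\sum_{\ell\ne0}w_\ell=D\Big(P\,\Big\Vert\sum_{\ell\neq0}P_\ell\Big),
\end{equation}
which we take in the sector $K_0$.

Next, let the noise depend on an error rate $p$ in an interval $(0,p_{\max})$. We assume that a larger rate $p'>p$ is obtained by adding independent faults that can take every value:
\begin{equation}\label{eq:noise}
\mu_j^{p'}=\mu_j^{p}*\nu_j,\qquad \nu_j(g)\ge\eps\quad(\forall g\in G_j).
\end{equation}
Here $*$ is convolution, and $\eps=\eps(p,p')>0$ does not depend on $j$ or on the code. Necessarily $\eps\le1/2$.

For bit flips, $\nu_j$ flips with probability $(p'-p)/(1-2p)$, so we may take
\begin{equation}\label{eq:bitflip}
\eps=p'-p\qquad(0<p<p'\le1/2).
\end{equation}
For a composition of $X$, $Y$ and $Z$ flip channels, each flip of nonzero rate is a separate fault, and $\eps$ is the smallest increase among the rates. For depolarization with total error probability $p<p'\le3/4$, we may take $\eps=(p'-p)/3$.

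For a family of codes with $n\to\infty$, the thresholds are
\begin{align}
\pc&=\sup\{p:\delta(p)\to0\},\nonumber\\
\pr&=\sup\{p:\Delta_{\min}(p)\to\infty\},\\
\pt&=\sup\{p:\Delta_{\rm tot}(p)\to\infty\},\nonumber
\end{align}
with $\sup\emptyset=0$. By data processing, $\delta$ is nondecreasing in $p$ and the free energies are nonincreasing.

\section{Results}
\label{sec:results}

\subsection{A strengthened data processing inequality}

Let $e$ be the faults at rate $p$, and let $e'$ be the faults at rate $p'$, obtained from $e$ as in Eq.~\eqref{eq:noise}. The pairs $(e_j,e_j')$ are independent, and their laws satisfy
\begin{equation}\label{eq:minor}
\pi_j(x,y)=\mu_j^p(x)\,\nu_j(y-x)\ge\eps\,\mu_j^p(x)\,\mu_j^{p'}(y).
\end{equation}
Reverse hypercontractivity then gives, for all positive functions $f,g$ on $\Omega$,
\begin{equation}\label{eq:rhc}
\E[f(e)g(e')]\ge\big(\E f(e)^\eps\big)^{1/\eps}\,e^{\E\log g(e')}.
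\end{equation}
The same holds with the roles of $e$ and $e'$ exchanged. This is a form of Corollary 1.11 of Ref.~\cite{MOS}, and Appendix~\ref{app:rhc} gives an elementary proof. The exponent does not depend on the number of faults.

Fix a sector and a positive function $T$ on $\Omega/K$. Let $\bar\nu$ be the law of the class of the added faults, and write $P'=P*\bar\nu$ and $T'=T*\bar\nu$. Then $P'$ is the law of $u'=e'+K$. The class $u'$ is $u$ plus an independent shift with law $\bar\nu$. Choosing $f=T(u)/P(u)$, we find for every function $g$ of $u'$ that
\begin{equation}\label{eq:change}
\E[fg]=\sum_{u,u'}T(u)\,\bar\nu(u'-u)\,g(u')=\sum T'g .
\end{equation}
Now take $g=P'/T'$. The left side of Eq.~\eqref{eq:rhc} becomes $\sum P'=1$, and $\E\log g=D(P'\Vert T')$. Hence
\begin{equation}\label{eq:key}
\sum P^{1-\eps}T^{\eps}\le e^{-\eps D(P'\Vert T')},
\end{equation}
or equivalently
\begin{equation}\label{eq:dpi}
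D(P'\Vert T')\le D_{1-\eps}(P\Vert T).
\end{equation}
Since $D_{1-\eps}\le D$, this improves on ordinary data processing. The gain is that $D_{1-\eps}$ is controlled by the overlap of $P$ and $T$, however large the free energy may be away from that overlap.

A companion inequality follows by exchanging roles. Take $g=(P'/T')^\beta$ with $\beta=1/(1-\eps)$, and put $M=\sum P'^\beta T'^{1-\beta}$. Equation~\eqref{eq:change} gives $\E[fg]=M$. Also $\E g^\eps=M$, because $\beta\eps=\beta-1$. Thus $M\ge M^{1/\eps}e^{-D(P\Vert T)}$, which reads
\begin{equation}\label{eq:dpi2}
D_{1/(1-\eps)}(P'\Vert T')\le D(P\Vert T).
\end{equation}

\subsection{Coherent information from domain-wall free energies}

Convolution commutes with shifts, so $T=P_\ell$ gives $T'=P'_\ell$. Equation~\eqref{eq:key} becomes
\begin{equation}\label{eq:moment}
\E_p\big[w_\ell^{\,\eps}\big]\le e^{-\eps\Delta_\ell(p')} .
\end{equation}
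A quenched average at $p'$ thus bounds a fractional moment at $p$.

To bound the entropy from above, we use $(\sum w_\ell)^\eps\le\sum w_\ell^\eps$ and the concavity of the logarithm:
\begin{equation}
\delta_K\le\frac1\eps\,\E\log\sum_\ell w_\ell^\eps\le\frac1\eps\log\sum_\ell\E\,w_\ell^\eps .
\end{equation}
To bound it from below, we use that $\log\sum_\ell w_\ell$ is convex in the variables $\log w_\ell$. Altogether, for every stabilizer code and every sector,
\begin{equation}\label{eq:main}
\boxed{\;\log\sum_{\ell\in\Lambda}e^{-\Delta_\ell(p)}\le\delta_K(p)\le\frac1\eps\log\sum_{\ell\in\Lambda}e^{-\eps\Delta_\ell(p')}\;}
\end{equation}
where $\Delta_0=0$. The left inequality is a quantitative form of the known direction~\cite{KP,Kubica,CF,NL}. The right inequality is the converse.

We can repeat the argument with $T=\sum_{\ell\ne0}P_\ell$. Writing $W=\sum_{\ell\neq0}w_\ell$, we have $\delta=\E\log(1+W)$ and $\E_p W^\eps\le e^{-\eps\Delta_{\rm tot}(p')}$. Therefore
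\begin{equation}\label{eq:maintot}
\log\big(1+e^{-\Delta_{\rm tot}(p)}\big)\le\delta(p)\le\frac1\eps\log\big(1+e^{-\eps\Delta_{\rm tot}(p')}\big).
\end{equation}
The maximum-likelihood (ML) decoder can fail only if $W\ge1$. By Markov's inequality, its failure probability obeys
\begin{equation}\label{eq:fail}
P^{\rm fail}(p)\le e^{-\eps\Delta_{\rm tot}(p')}.
\end{equation}

\subsection{Equality of the thresholds}

The sectors $K_x$ and $K_z$ each contain fewer than $2^k$ walls. Combining Eqs.~\eqref{eq:sectors} and \eqref{eq:main}, we get
\begin{equation}\label{eq:twosided}
\log\big(1+e^{-\Delta_{\min}(p)}\big)\le\delta(p)\le\frac{2^{k+1}}{\eps}\,e^{-\eps\Delta_{\min}(p')} .
\end{equation}
If $\delta(p)\to0$, the left side forces $\Delta_{\min}(p)\to\infty$. Conversely, if $k$ is bounded and $\Delta_{\min}(p')\to\infty$, the right side gives $\delta(p)\to0$ for every $p<p'$. We conclude that
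\begin{equation}\label{eq:equal}
\boxed{\;\pc=\pr\quad\text{if $k$ is bounded.}\;}
\end{equation}
For bounded $k$, Fano's inequality and $P^{\rm fail}\le\delta$ show that this is also the ML threshold. This proves the equality expected in Ref.~\cite{Kubica}.

Equation~\eqref{eq:maintot} does not involve $k$. The same reasoning gives
\begin{equation}\label{eq:equaltot}
\boxed{\;\pc=\pt\quad\text{for every family of codes.}\;}
\end{equation}

The bounds also relate the two quantities below threshold. Let $k$ be bounded and the distance $d$ diverge. Define the wall tension $\tau(p)=\liminf\Delta_{\min}/d$ and the error exponent $\kappa(p)=\liminf(-\log\delta)/d$. Equation~\eqref{eq:twosided} gives
\begin{equation}
\eps\,\tau(p')\le\kappa(p)\le\tau(p).
\end{equation}
Positive tension and exponential suppression of errors therefore end at the same error rate.

\subsection{Above the threshold}

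Let $t_\ell$ be the total variation distance between $P$ and $P_\ell$. In the sectors $K_x$ and $K_z$, it is the trace distance between the decohered logical states. Since $\sum P^{1-\eps}P_\ell^\eps\ge\sum\min(P,P_\ell)=1-t_\ell$, Eq.~\eqref{eq:key} gives
\begin{equation}\label{eq:above}
\Delta_\ell(p')\le\frac1\eps\log\frac1{1-t_\ell(p)} .
\end{equation}
If two logical states retain a constant overlap at $p$, their relative entropy at $p'$ is $O(1/\eps)$, uniformly in the system size. This excludes, on any interval of error rates, the mixed ensemble of ordered and paramagnetic configurations considered in Ref.~\cite{Lee}.

The shift from $p$ to $p'$ cannot be removed. In Appendix~\ref{app:tight} we construct CSS codes with $k=1$ under bit flips for which $1-t_\ell(p_*)$ stays bounded away from zero, while $\Delta_\ell(p_*+\eps)\ge c/\eps$ for $\eps=n^{-1/2}$ and a constant $c>0$. The factor $1/\eps$ in Eq.~\eqref{eq:above} is thus of the optimal order. At $p_*$ itself, these codes have a diverging relative entropy although decoding fails.

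Equation~\eqref{eq:above} also locates the point where all logical information is lost, for any $k$. Let $\eta=\log|\Lambda|-\delta_K$ be the information left in a sector. The left side of Eq.~\eqref{eq:main} gives $\eta\le\max_\ell\Delta_\ell$. In the other direction, $\eta=D(P\Vert\bar P)$, where $\bar P=|\Lambda|^{-1}\sum_\ell P_\ell$ is invariant under $\Lambda$. Pinsker's inequality and the triangle inequality give $t_\ell\le\sqrt{2\eta}$. Hence, whenever $\eta(p)<1/2$,
\begin{equation}
\eta(p')\le\max_\ell\Delta_\ell(p')\le\frac1\eps\log\frac1{1-\sqrt{2\eta(p)}} .
\end{equation}
The information and the averaged free energies therefore vanish beyond the same error rate.

\subsection{R\'enyi relative entropies}

Define $p^{(\alpha)}_{\rm th}$ like $\pr$, with $D$ replaced by $D_\alpha$. For $0<\alpha<1$, put $a=\min(\alpha,1-\alpha)$. H\"older's inequality and Eq.~\eqref{eq:above} give
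\begin{equation}
\sum P^\alpha P_\ell^{1-\alpha}\le2(1-t_\ell)^a\le2e^{-a\eps\Delta_\ell(p')}.
\end{equation}
Together with $D_\alpha\le D$, this shows that
\begin{equation}
p^{(\alpha)}_{\rm th}=\pr\qquad(0<\alpha<1).
\end{equation}
The case $\alpha=1/2$ is the fidelity between logical states.

For $\alpha>1$ we have $D_\alpha\ge D$. Under bit flips, Eq.~\eqref{eq:dpi2} with $\eps=p'-p=1-1/\alpha$ then gives
\begin{equation}
\pr\le p^{(\alpha)}_{\rm th}\le\pr+1-\frac1\alpha .
\end{equation}
The limit $\alpha\to1$ of the threshold may thus be taken after the thermodynamic limit. These statements concern the standard R\'enyi divergence $D_\alpha$, which differs from the replica quantity of Ref.~\cite{Fan}.

\subsection{Codes with many logical qubits}
\label{sec:many}

When $k$ grows, the number of walls in Eq.~\eqref{eq:main} can outweigh their cost. This entropic mechanism was proposed by Kovalev and Pryadko~\cite{KP}, who also bounded the mean wall tension from below within the decodable phase. We now show that it does separate the thresholds. In this subsection we take CSS codes with independent bit and phase flips at a common rate $p$.

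{\bf Unbounded $k$.} Take $k$ copies of a surface code of distance $d=\lceil\sqrt{\log k}\,\rceil$. There are $k$ disjoint logical operators of weight $d$, and $k(2p)^d\to\infty$ for every $p>0$. Equation~\eqref{eq:disjoint} in Appendix~\ref{app:hyp} then gives $\pc=0$. On the other hand, $\Delta_\ell$ is additive over the copies, so $\pr$ equals the positive threshold of the surface code. Adding qubits fixed in $|0\rangle$ changes neither threshold and makes $k$ grow as slowly with $n$ as we like. No growth condition on $k(n)$ can therefore replace boundedness in Eq.~\eqref{eq:equal}.

{\bf Positive rate.} Suppose $k\ge Rn$ with $R>0$, and work in the sector $K_x$ or $K_z$, where $|\Lambda|=2^k$. Let $h$ be the binary entropy. Only one type of flip matters in each sector, and its entropy is $nh(p)$. At most $(n-k)\log2$ of this is carried by the syndrome and the stabilizers, so $\pc<1/2$.

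Choose $r\in(0,1/2)$ with $h(r)<R\log2$. Take $p<\pc$, or $p=0$ if $\pc=0$, and set $p'=p+(1-2p)r$. The added flips have entropy $nh(r)$, and revealing them reduces the problem at $p'$ to the one at $p$. Thus
\begin{equation}
\delta_K(p')\le\delta_K(p)+nh(r)=nh(r)+o(1).
\end{equation}
By the left side of Eq.~\eqref{eq:main}, at most $e^{\delta_K(p')+\gamma n}$ walls have $\Delta_\ell(p')\le\gamma n$. Taking $\gamma=[R\log2-h(r)]/3$, we obtain
\begin{equation}\label{eq:typical}
\frac{\#\{\ell:\Delta_\ell(p')\le\gamma n\}}{2^k}\le e^{-2\gamma n+o(1)} .
\end{equation}
Consequently, for every
\begin{equation}
p'<\pc+(1-2\pc)\,h^{-1}(R\log2),
\end{equation}
all but an exponentially small fraction of the pairs of logical basis states have relative entropy proportional to $n$. This range extends strictly beyond $\pc$.

{\bf The cheapest wall.} Equation~\eqref{eq:typical} allows a few exceptional walls, so it does not yet imply $\pc<\pr$. Appendix~\ref{app:hyp} treats all walls for hyperbolic surface codes. For every regular hyperbolic tiling and every $\theta>0$, there are codes on closed connected surfaces with that tiling, with constant rate and distance $\Theta(\log n)$, such that
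\begin{equation}\label{eq:hyp}
0<\pc\le\theta\,\pr .
\end{equation}
The relative entropy can thus overestimate the threshold of a constant-rate qLDPC code by an arbitrarily large factor.

\subsection{Examples}

Table~\ref{tab} collects the consequences for several well-known families.

\begin{table}[b]
\caption{\label{tab}Relation between the thresholds. The equality $\pc=\pt$ holds in every row.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Code & $k$ & Result\\ \hline
2D surface, toric, color & $1,2,4$ & $\pc=\pr$\\
3D toric, color & $O(1)$ & $\pc=\pr$\\
X-cube & $6L-3$ & Eq.~\eqref{eq:single}\\
Good CSS qLDPC & $\Theta(n)$ & Eq.~\eqref{eq:typical}\\
Hyperbolic (App.~\ref{app:hyp}) & $\Theta(n)$ & $\pc<\pr$
\end{tabular}
\end{ruledtabular}
\end{table}

{\bf Topological codes.} On a fixed manifold, toric and color codes have bounded $k$. Their optimal thresholds are therefore exactly the points where the averaged domain-wall free energy stops diverging. The SM models include the random-bond Ising model~\cite{Dennis}, the random plaquette gauge model~\cite{Wang}, and the random multi-spin Ising models of Refs.~\cite{Katzgraber,Kubica}. The same holds for the coupled models that describe depolarization.

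{\bf Faulty syndrome measurements.} The derivation used only the groups $K\subset C\subset\Omega$ and the independence of the faults. In a Clifford circuit with Pauli faults, let $C$ consist of the undetected configurations, and $K$ of those that also preserve the logical observables. Equation~\eqref{eq:main} applies unchanged. With a bounded number of logical observables, the optimal fault-tolerant threshold equals the domain-wall transition of the spacetime model~\cite{Wang,CF}.

{\bf X-cube model.} Here $k$ is unbounded, and it helps to treat one logical observable at a time. For each $\bar O\in\{\bar X_i,\bar Z_i\}$, let $K$ consist of the elements of $C$ that commute with $\bar O$. This sector has at most one wall. Its free energy $\Delta_{\bar O}$ is the relative entropy between the decohered versions of the maximally mixed code states with $\bar O=+1$ and $\bar O=-1$. Subadditivity of the entropy and Eq.~\eqref{eq:main} give, for any stabilizer code,
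\begin{equation}\label{eq:single}
\delta(p)\le\frac1\eps\sum_{\bar O}e^{-\eps\Delta_{\bar O}(p')} .
\end{equation}
For the X-cube model of linear size $L$, it follows that $\pc\ge p'$ as soon as $\min_{\bar O}\Delta_{\bar O}(p')$ grows faster than $\log L$.

\section{Conclusion}
\label{sec:conclusion}

We bounded the coherent information of an arbitrary stabilizer code from both sides by averaged domain-wall free energies. With a bounded number of logical qubits, the relative entropy and the coherent information have the same threshold, and they can disagree only at the threshold itself. In general the threshold is given by the summed free energy. For hyperbolic codes it can lie far below the transition of every individual wall.

Several questions remain. We have not decided whether $\pc=\pr$ for fracton codes, or for the cheapest wall of the known good qLDPC codes~\cite{PK}. Our results concern the transition defined by domain walls, and do not compare it with the loss of magnetization or of other order parameters. Finally, the proof relies on independent Pauli faults. An extension to coherent errors or amplitude damping would require a noncommutative replacement for Eq.~\eqref{eq:dpi}.

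\appendix

\section{Details of reverse hypercontractivity}
\label{app:rhc}

We prove Eq.~\eqref{eq:rhc}, starting with a single fault. Let $(x,y)$ have a law $\pi$ with marginals $\mu,\mu'$ and $\pi\ge\eps\,\mu\otimes\mu'$. Then
\begin{equation}
\tilde\pi=\frac{\pi-\eps\,\mu\otimes\mu'}{1-\eps}
\end{equation}
is a probability law with the same marginals. By homogeneity we may assume $\E g=1$. Put $B=(1-\eps)g+\eps$ and $\lambda=\eps/(1-\eps)$. Then $\E_\pi[fg]=\E_{\tilde\pi}[fB]$, and H\"older's inequality gives
\begin{equation}
\E f^\eps=\E_{\tilde\pi}\big[(fB)^\eps B^{-\eps}\big]\le\big(\E_\pi[fg]\big)^\eps\big(\E B^{-\lambda}\big)^{1-\eps}.
\end{equation}
It remains to show that
\begin{equation}\label{eq:goal}
\E B^{-\lambda}\le e^{-\lambda\E\log g}.
\end{equation}

For $z>0$, let $b=(1-\eps)z+\eps$ and
\begin{equation}
\phi(z)=1-\lambda\log z+\lambda\eps(z-1)-b^{-\lambda}.
\end{equation}
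We have $\phi(1)=0$ and
\begin{equation}\label{eq:deriv}
\frac{z\phi'(z)}\lambda=\eps z+(1-\eps)\,z\,b^{-1-\lambda}-1 .
\end{equation}
The weighted arithmetic-geometric mean inequality gives $b\ge z^{1-\eps}$, that is, $zb^{-1-\lambda}\le1$. So Eq.~\eqref{eq:deriv} is nonpositive for $z\le1$. For $z\ge1$ we have $b\le z$, and Eq.~\eqref{eq:deriv} is at least
\begin{equation}
\eps z+(1-\eps)z^{-\lambda}-1\ge z^{\eps-\lambda(1-\eps)}-1=0 .
\end{equation}
Hence $\phi\ge0$ everywhere. Averaging $\phi(g)\ge0$ gives $\E B^{-\lambda}\le1-\lambda\E\log g$, which implies Eq.~\eqref{eq:goal}.

For several faults, condition on all pairs except the first and apply the single-fault inequality. The result has the same form in the remaining faults, with $f$ replaced by $(\E_1f^\eps)^{1/\eps}$ and $g$ by $\exp(\E_1\log g)$. Induction gives Eq.~\eqref{eq:rhc}. The hypothesis~\eqref{eq:minor} is symmetric in the two variables, so the exchanged version holds as well.

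\section{Optimality of the shift}
\label{app:tight}

Fix $p_*\in(0,1/2)$ and let $m=\lceil nh(p_*)/\log2\rceil$. Let $H$ be a uniformly random $m\times n$ binary matrix, which has full rank with probability $1-o(1)$. Use its first row as $\bar Z$, its other rows as $Z$-type stabilizers, and $\ker H$ as $X$-type stabilizers. This is a CSS code with $k=1$. Under bit flips, $u=He$ and the only wall is $\ell=(1,0,\dots,0)$.

Let $\mu$ be the law of $e$ at rate $p_*$ or $p_*+n^{-1/2}$. The variable $V=\log\mu(e)+m\log2$ is a sum of independent identically distributed terms, with mean $O(\sqrt n)$ and variance $\Theta(n)$. By the central limit theorem, the events $V\ge\sqrt n$ and $V\le-\sqrt n$ each have probability at least some $c_0>0$ for large $n$.

First take the rate $p_*+n^{-1/2}$. For every $e$, we have $P(He)\ge\mu(e)$ and $\E_HP(He+\ell)\le2^{-m}$. By Markov's inequality, $-\log w_\ell\ge V-\sqrt n/2$ with probability $1-o(1)$ over $(H,e)$. For all but a vanishing fraction of the matrices, it follows that $-\log w_\ell\ge\sqrt n/2$ with probability $c_0-o(1)$ over $e$. The negative part of $-\log w_\ell$ has mean at most $\E w_\ell=1$. Therefore
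\begin{equation}
\Delta_\ell(p_*+n^{-1/2})\ge[c_0-o(1)]\sqrt n/2-1 .
\end{equation}

Next take the rate $p_*$. Let $\tilde P\le P$ be the part of $P$ coming from errors with $V\le-\sqrt n$, and let $b\ge c_0$ be its total mass. We use the standard leftover-hashing estimate~\cite{ILL}. Two distinct errors have the same image with probability $2^{-m}$, so $\E_H\sum\tilde P^2\le2^{-m}(b^2+e^{-\sqrt n})$. By the Cauchy-Schwarz inequality,
\begin{equation}
\E_H\sum_u\big|\tilde P(u)-b2^{-m}\big|\le e^{-\sqrt n/2}.
\end{equation}
The uniform distribution is invariant under the shift by $\ell$. For all but a vanishing fraction of the matrices, we thus have $1-t_\ell(p_*)\ge c_0-o(1)$.

Some full-rank $H$ has both properties for each large $n$. For these codes $P^{\rm fail}(p_*)=(1-t_\ell)/2$ does not vanish, while $\Delta_\ell(p_*)\ge\Delta_\ell(p_*+n^{-1/2})\to\infty$.

\section{Hyperbolic surface codes}
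\label{app:hyp}

{\bf Disjoint logical operators.} Suppose a CSS code has $M$ nontrivial logical operators of one type, with disjoint supports and weights at most $v$. Generate the flips of that type by selecting each qubit with probability $2p$ and making its error uniformly random. Revealing the selected set can only lower the conditional entropy. If the set contains one of the $M$ supports, adding that operator to the error changes the class but not the syndrome or the probability. Hence
\begin{equation}\label{eq:disjoint}
\delta\ge\big[1-\big(1-(2p)^v\big)^M\big]\log2 .
\end{equation}

{\bf Construction.} Fix a tiling $\{r,s\}$ with $R=1-2/r-2/s>0$. A closed connected orientable surface with this tiling and $n$ edges gives a code with $k=Rn+2$~\cite{BT}. We use two known facts.

(i) There are such surfaces $\Sigma$ with $n_0\to\infty$ edges on which every noncontractible closed walk, in the tiling or its dual, has length at least $d_0=c\log n_0$, with $c=c(r,s)>0$~\cite{Siran,MSI}.

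(ii) Surface codes with bounded check weights obey $kd^2=O(n\log^2k)$~\cite{Delfosse}. The tiling of $\Sigma$ or its dual therefore has a homologically nontrivial simple cycle $\Gamma$ of length at most $c_1\log n_0$, with $c_1=c_1(r,s)$.

Fix $A>0$ and put $J=\lceil A\log n_0\rceil$. For large $n_0$ we have $J<\dim H_1(\Sigma;\F_2)$, so there is a surjection $H_1(\Sigma;\F_2)\to\F_2^J$ that sends $\Gamma$ to zero. It defines a connected cover $\tilde\Sigma$ with $2^J$ sheets and $n=2^Jn_0$ edges. We study the code on $\tilde\Sigma$. Covers with slowly growing distance were used in a related way for erasure thresholds in Ref.~\cite{WP}.

Noncontractible closed walks on $\tilde\Sigma$ project to noncontractible ones on $\Sigma$, so they have length at least $d_0$. The cycle $\Gamma$ lifts to $2^J$ disjoint cycles. They are homologically nontrivial, because boundaries project to boundaries. In particular the distance is $\Theta(\log n)$.

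{\bf Upper bound on $\pc$.} Apply Eq.~\eqref{eq:disjoint} to the lifts of $\Gamma$. We have $2^J(2p)^{c_1\log n_0}\to\infty$ whenever $2p>2^{-A/c_1}$. Thus
\begin{equation}\label{eq:hypupper}
\pc\le2^{-1-A/c_1}.
\end{equation}

{\bf Positivity of $\pc$.} We use the Peierls argument of Ref.~\cite{Dennis}, which applies equally to both error types. Let $\hat e$ be a minimum-weight error with the syndrome of $e$. Then $e+\hat e$ is a union of edge-disjoint simple cycles, and each has at least half of its edges in $e$. For a given cycle of length $m$, this has probability at most $[2\sqrt{p(1-p)}]^m$. At most $\max(r,s)^m$ simple cycles of length $m$ pass through a given edge. Put
\begin{equation}
\zeta=2\max(r,s)\sqrt{p(1-p)}
\end{equation}
and assume $\zeta\le1/2$. The probability that $e+\hat e$ contains a noncontractible simple cycle meeting a given set of $N$ edges is then at most
\begin{equation}\label{eq:peierls}
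2N\zeta^{d_0}.
\end{equation}
Take $N=n$, which is polynomial in $n_0$. For a small enough constant $p$, the failure probability is $o(1/n)$, and Fano's inequality gives $\delta\to0$. Hence $\pc>0$.

{\bf Lower bound on $\pr$.} We first show that homology on $\tilde\Sigma$ is generated by cycles whose length is polynomial in $n_0$, with an exponent independent of $A$. In the tiling of $\Sigma$ or its dual, the fundamental loops at a base point have length at most $2n_0$. Their images generate $\F_2^J$, so $J$ of them form a basis. Every vertex of the cover therefore lies within distance $(2J+1)n_0$ of a fixed lift of the base point. The fundamental cycles of a breadth-first spanning tree of the cover then have length at most $n_0^2$ for large $n_0$, and they span all cycles.

The intersection pairing is nondegenerate. So for each wall $\ell\ne0$ there is a cycle $\omega$ on the dual lattice, with $|\omega|\le n_0^2$, that has odd overlap with $\ell$. Consider the parity of the overlap of $\omega$ with $e+\hat e$, which is a function of the class $u$. If it is odd, one of the simple cycles of $e+\hat e$ has odd overlap with $\omega$. That cycle is noncontractible and meets $\omega$. By Eq.~\eqref{eq:peierls}, the parity is odd with probability $q\le2n_0^2\zeta^{d_0}$ under $P$. Under $P_\ell$ it is odd with probability $1-q$. Data processing gives
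\begin{equation}
\Delta_\ell\ge(1-2q)\log\frac{1-q}q .
\end{equation}
If $\zeta<\min(1/2,e^{-2/c})$, then $q\to0$ uniformly in $\ell$. It follows that $\pr\ge p_0$ for a constant $p_0>0$ that depends on $r$ and $s$ but not on $A$. Choosing $A$ large in Eq.~\eqref{eq:hypupper} proves Eq.~\eqref{eq:hyp}.

\end{document}
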